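\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{{\bf H}}
\newcommand{\bx}{{\bf x}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}

\title[Biminimal submanifolds and the BMO conjecture]
{Pseudo-umbilical biminimal submanifolds in higher codimension and a counterexample to the Balmu\c{s}-Montaldo-Oniciuc conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2008, Balmu\c{s}, Montaldo, and Oniciuc conjectured that every biharmonic submanifold of a sphere has constant mean curvature.
Maeta recently proved constancy of the mean curvature for pseudo-umbilical $\lambda$-biminimal submanifolds of codimension two and dimension at least three in a space of constant curvature $c$, when $\lambda=0$ or $c=0$.
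In this paper, we extend his theorems to all $\lambda$ and $c$, and to every codimension provided that the mean curvature vector and its first normal derivatives span at most a plane.
We then show that the conjecture itself is false.
In every dimension $m\geq61$, we construct explicit closed embedded biharmonic submanifolds of spheres whose mean curvature is not constant.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $M^m$ be a submanifold of a Riemannian manifold $N^n(c)$ of constant sectional curvature $c$, with mean curvature vector $\bH$.
It is called biharmonic if its immersion is a critical point of the bienergy \cite{Jiang1986}. Minimal submanifolds have this property.
Chen's conjecture \cite{Chen1991} predicts that there are no others in a Euclidean space.
Spheres do contain non-minimal examples \cite{CMO2002}, and the Balmu\c{s}-Montaldo-Oniciuc conjecture \cite{BMO2008} predicts that $|\bH|$ is constant on every connected biharmonic submanifold of $\mathbb{S}^n$.

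There has been much recent progress.
For $c\leq0$, Fu, Hong, and Yang proved that biharmonic hypersurfaces are minimal \cite{FHYa}; they credit the Euclidean case to Abraham.
For $c\leq0$, they also excluded non-minimal biharmonic submanifolds with parallel normalized mean curvature vector, and non-minimal biharmonic surfaces with flat normal bundle in $N^4(c)$ \cite{FHYb}.
In spheres, constancy of the mean curvature was obtained by Andronic, Montaldo, Oniciuc, and Sanna for surfaces with flat normal bundle in $\mathbb{S}^4$ \cite{AMOS2026}.
As recalled in \cite{AMOS2026}, the examples known so far in spheres have constant mean curvature.

A submanifold is pseudo-umbilical if $A_{\bH}=|\bH|^2{\rm Id}$.
The tangential part of the biharmonic equation then reduces to $(m-4)\nabla|\bH|^2=0$.
This settles the conjectures for such submanifolds when $m\neq4$ (cf. \cite{Dimitric1992}, \cite{CMO2002}, \cite{BMO2008}).
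When $m=4$, only the normal part is available. It is the case $\lambda=0$ of the $\lambda$-biminimal equation of Loubeau and Montaldo \cite{LM2008},
\begin{equation}\label{bimin}
\Delta^\perp\bH-\sum_{i=1}^mB(A_{\bH}e_i,e_i)+mc\bH=\lambda\bH.
\end{equation}
Here $B$ is the second fundamental form, $A$ is the Weingarten map, $\{e_i\}$ is an orthonormal frame, and all Laplacians are non-positive.

The closest earlier work is that of Maeta \cite{Maeta2026}.
He proved that a connected pseudo-umbilical $\lambda$-biminimal submanifold $M^m\subset N^{m+2}(c)$ with $m\geq3$ has constant mean curvature in two cases: $c=0$, and $\lambda=0$.
Our first theorem allows every pair $(\lambda,c)$. It also replaces the restriction on the codimension by the condition
\begin{equation}\label{rank}
\dim{\rm span}\{\bH,\ \nabla^\perp_X\bH \mid X\in T_xM\}\leq2
\quad\text{whenever }\bH(x)\neq0.
\end{equation}

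\begin{theorem}\label{main}
Let $\lambda,c\in\mathbb{R}$, and let $M^m$ $(m\geq3)$ be a connected pseudo-umbilical $\lambda$-biminimal submanifold of arbitrary codimension in $N^n(c)$ satisfying \eqref{rank}.
Then $\nabla^\perp\bH=0$.
If $M$ is not minimal, then
\[
\lambda<mc,\qquad |\bH|^2=c-\frac{\lambda}{m},
\]
and $M$ is locally a minimal submanifold of a totally umbilical hypersurface of sectional curvature $2c-\frac{\lambda}{m}$.
\end{theorem}

Condition \eqref{rank} is automatic in codimension two, so Theorem \ref{main} contains both main theorems of \cite{Maeta2026}.
For the exceptional dimension it gives the following.

\begin{corollary}
Let $M^4\subset N^n(c)$ be a connected pseudo-umbilical biharmonic submanifold satisfying \eqref{rank}, with $n$ arbitrary.
If $c\leq0$, then $M$ is minimal. If $c>0$, then $\bH$ is parallel and $|\bH|^2\in\{0,c\}$.
\end{corollary}

For spheres, these results are special cases of the Balmu\c{s}-Montaldo-Oniciuc conjecture.
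Our second theorem shows that the general statement fails, even for closed embedded submanifolds.

\begin{theorem}\label{counter}
Let $m\geq61$, and let $\beta_1,\beta_2$ be rational numbers with $\beta_1^2+\beta_2^2=1$.
Then there exist a closed connected embedded biharmonic submanifold $M^m$ of a unit sphere $\mathbb{S}^n$ and a surjective submersion $t:M\to\mathbb{R}/\pi\mathbb{Z}$ such that
\[
|\bH|=\frac{480}{487\,m}\sqrt{\beta_1^2\cos^2t+\beta_2^2\sin^2t}.
\]
In particular, the Balmu\c{s}-Montaldo-Oniciuc conjecture is false.
\end{theorem}

For $(\beta_1,\beta_2)=(\frac35,\frac45)$, the mean curvature is non-constant and nowhere zero.
For $(\beta_1,\beta_2)=(1,0)$, it vanishes exactly along a hypersurface of $M$.

\begin{remark}
The examples have large codimension and are not pseudo-umbilical, and we do not claim that $61$ is the least possible dimension.
We do not settle the four-dimensional pseudo-umbilical problem without \eqref{rank}, Chen's conjecture, or the hypersurface case of the Balmu\c{s}-Montaldo-Oniciuc conjecture.
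\end{remark}

The proof of Theorem \ref{main} begins with Maeta's reduction to ODEs \cite{Maeta2026}.
We show that the plane in \eqref{rank} is parallel, so that all the other normal directions contribute a single scalar term.
A first integral, of the kind used in \cite{FHYa,FHYb}, then helps to prove that the solutions are algebraic functions of $|\bH|$.
Instead of computing resultants, we expand these functions at $|\bH|=\infty$, where $\lambda$ and $c$ are of lower order.

The examples in Theorem \ref{counter} have cohomogeneity one, in the spirit of Hsiang and Lawson \cite{HL1971}.
Their orbits are covered by $SU(4)\times\mathbb{R}^{45}$. The metric couples the two factors in such a way that the Laplacian reduces to a Schr\"odinger operator with a $4\times4$ matrix potential, which we design to solve the biharmonic equation.
The immersion is made isometric by averaging, as for the standard minimal immersions (cf. \cite{dCW1971}).
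For this we use the known fact that the Clifford group is a unitary $2$-design (cf. \cite{GAE2007}).

\section{Preliminaries}\label{prelim}

In Sections \ref{prelim}--\ref{proofmain}, $M$ satisfies the assumptions of Theorem \ref{main}.
We use the Codazzi and Ricci equations in the form
\begin{align*}
(\nabla_XA_\zeta)Y-(\nabla_YA_\zeta)X&=A_{\nabla^\perp_X\zeta}Y-A_{\nabla^\perp_Y\zeta}X,\\
\langle R^\perp(X,Y)\zeta,\zeta'\rangle&=\langle[A_\zeta,A_{\zeta'}]X,Y\rangle.
\end{align*}
Put $f=|\bH|$ and $\mu=\lambda-mc$. Since $M$ is pseudo-umbilical, \eqref{bimin} reads
\begin{equation}\label{plb}
\Delta^\perp\bH=(mf^2+\mu)\bH.
\end{equation}
Where $f>0$, put $\xi=\bH/f$. Then $A_\xi=f\,{\rm Id}$, and $\tr A_\zeta=0$ for $\zeta\perp\xi$.
Our aim is to show that the open set
\[
U=\{x\in M\mid f(x)>0,\ (\nabla^\perp\xi)_x\neq0\}
\]
is empty. Suppose that it is not.
By \eqref{rank}, $\nabla^\perp\xi$ has rank one on $U$. On a small open subset of $U$ we can therefore write
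\[
\nabla^\perp_X\xi=\alpha(X)\nu,\qquad \alpha(X)=a\langle X,e\rangle,\qquad a>0,
\]
with a unit tangent field $e$ and a unit normal field $\nu\perp\xi$.
Let $\mathcal{D}=e^\perp\subset TM$, and let $\mathcal{N}$ be the orthogonal complement of $\xi$ and $\nu$ in the normal bundle.

\begin{lemma}\label{lpar}
We have $\nabla^\perp_X\nu=-\alpha(X)\xi$, so $\mathcal{N}$ is parallel. Moreover,
\begin{equation}\label{two}
\Delta f=f(a^2+mf^2+\mu),\qquad 2a\,e(f)+f\,{\rm div}(ae)=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla^\perp_X\nu=-\alpha(X)\xi+\omega(X)$ with $\omega(X)\in\mathcal{N}$.
Since $A_\xi=f\,{\rm Id}$, the Ricci equation gives
\[
0=R^\perp(X,Y)\xi=d\alpha(X,Y)\nu+\alpha(Y)\omega(X)-\alpha(X)\omega(Y).
\]
Hence $\omega$ vanishes on $\mathcal{D}$. On the other hand,
\[
\Delta^\perp(f\xi)=(\Delta f-fa^2)\xi+\{2a\,e(f)+f\,{\rm div}(ae)\}\nu+fa\,\omega(e).
\]
Comparing with \eqref{plb}, we obtain $\omega(e)=0$ and \eqref{two}.
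\end{proof}

The Codazzi equations for $\xi$ and $\nu$ now take the same form as in codimension two:
\begin{align}
(Xf)Y-(Yf)X&=\alpha(X)A_\nu Y-\alpha(Y)A_\nu X,\label{cxi}\\
(\nabla_XA_\nu)Y-(\nabla_YA_\nu)X&=f\{\alpha(Y)X-\alpha(X)Y\}.\label{cnu}
\end{align}
The next lemma therefore follows as in \cite[Section 2]{Maeta2026}. We include the argument.

\begin{lemma}\label{lframe}
On a smaller open set, there are functions $s$, $b$, $\sigma$ with $e=\nabla s$ and $b\neq0$ such that, for $Y\in\mathcal{D}$,
\[
A_\nu Y=bY,\quad A_\nu e=-(m-1)be,\quad \nabla_Ye=\sigma Y,\quad \nabla_ee=0.
\]
The functions $f,a,b,\sigma$ depend only on $s$, and with $'=d/ds$,
\begin{equation}\label{fb}
f'=ab,\qquad b'=-m\sigma b-fa.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathcal{D}$ has rank at least two, \eqref{cxi} with $X,Y\in\mathcal{D}$ shows that $df$ vanishes on $\mathcal{D}$.
With $X=e$, it gives $A_\nu Y=bY$ for $Y\in\mathcal{D}$, where $b=e(f)/a$.
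The formula for $A_\nu e$ follows from $\tr A_\nu=0$.
If $b$ vanished on an open set, then $A_\nu=0$ there, contrary to \eqref{cnu} and $fa>0$.
We may thus assume $b\neq0$.

Now $\mathcal{D}={\rm Ker}\,df$ is integrable, and \eqref{cnu} with $X,Y\in\mathcal{D}$ becomes $(Xb)Y-(Yb)X=0$. So $db$ vanishes on $\mathcal{D}$.
For $X=e$ and $Y\in\mathcal{D}$, \eqref{cnu} becomes
\[
e(b)Y-mb\langle Y,\nabla_ee\rangle e+mb\nabla_Ye=-faY.
\]
Therefore $\nabla_ee=0$ and $\nabla_Ye=\sigma Y$, where $m\sigma b=-e(b)-fa$.
In particular, $\nabla e$ is symmetric, so $e=\nabla s$ locally.
The functions $f$ and $b$ depend only on $s$, and by \eqref{fb} so do $a$ and $\sigma$.
\end{proof}

The remaining normal directions enter through one function.

\begin{lemma}\label{lh}
There is a function $h=h(s)\geq0$ such that
\begin{equation}\label{gauss}
\sigma'=-\sigma^2-c-f^2+(m-1)b^2+h,\qquad h'=-2m\sigma h.
\end{equation}
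\end{lemma}

\begin{proof}
Let $B_0$ be the $\mathcal{N}$-component of $B$, and put $\eta=B_0(e,e)$.
As $\mathcal{N}$ is parallel, the Ricci equation gives $[A_\nu,A_\zeta]=0$ for $\zeta\in\mathcal{N}$.
Since $e$ spans an eigenspace of $A_\nu$, we get $B_0(e,Y)=0$ for $Y\in\mathcal{D}$.

The tensor $B_0$ is trace-free and satisfies the Codazzi equation, so it is divergence-free.
For an orthonormal frame $e_2,\dots,e_m$ of $\mathcal{D}$, this yields
\begin{align*}
0&=(\nabla^\perp_eB_0)(e,e)+\sum_{i=2}^m(\nabla^\perp_{e_i}B_0)(e_i,e)\\
&=\nabla^\perp_e\eta+\sigma\sum_{i=2}^m\{\eta-B_0(e_i,e_i)\}
=\nabla_e^\perp\eta+m\sigma\eta.
\end{align*}
Thus $h=|\eta|^2/(m-1)$ satisfies $e(h)=-2m\sigma h$.

By Lemma \ref{lframe}, ${\rm Ric}(e,e)=-(m-1)(\sigma'+\sigma^2)$, while the Gauss equation gives
\[
{\rm Ric}(e,e)=(m-1)(c+f^2)-(m-1)^2b^2-|\eta|^2.
\]
This proves the first equation in \eqref{gauss}, which also shows that $h$ depends only on $s$.
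\end{proof}

\section{ODEs and a first integral}

We work on an open interval $I$ of the variable $s$.
Choose $\varphi>0$ with $\varphi'=\sigma\varphi$, and put
\[
p=\frac{f'}{f}=\frac{ab}{f}\neq0.
\]

\begin{proposition}\label{pode}
There are constants $C_1>0$, $C_2\geq0$, and $\kappa$ such that
\begin{gather}
a=C_1f^{-2}\varphi^{1-m},\qquad h=C_2\varphi^{-2m},\label{ah}\\
p'=-3p^2-(2m-1)\sigma p-a^2,\label{pp}\\
m\sigma p+2p^2+2a^2+mf^2+\mu=0,\label{con}\\
\sigma^2+b^2+f^2+c+\frac{h}{m-1}=\kappa\varphi^{-2},\label{en}
\end{gather}
and
\begin{equation}\label{dcon}
\begin{split}
&m(m-1)b^2-2m^2\sigma^2+m(f^2+h-c)\\
&\qquad-(11m-4)\sigma p-12p^2-12a^2-(5m-4)\frac{a^2\sigma}{p}=0.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Since ${\rm div}\,e=(m-1)\sigma$, the second equation in \eqref{two} is
\begin{equation}\label{ap}
a'=-\{2p+(m-1)\sigma\}a.
\end{equation}
Together with \eqref{gauss}, this gives \eqref{ah}.
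Differentiating $p=ab/f$ gives \eqref{pp}. Hence
\[
\frac{\Delta f}{f}=p'+p^2+(m-1)\sigma p=-2p^2-m\sigma p-a^2,
\]
and the first equation in \eqref{two} becomes \eqref{con}.

By \eqref{fb} and \eqref{gauss}, the left-hand side $E$ of \eqref{en} satisfies $E'=-2\sigma E$. This proves \eqref{en}.
Finally, the derivative of \eqref{con} is
\[
mp\sigma'+(m\sigma+4p)p'+4aa'+2mf^2p=0.
\]
Inserting \eqref{gauss}, \eqref{pp}, and \eqref{ap}, and dividing by $p$, we obtain \eqref{dcon}.
\end{proof}

The functions $f,a,b,\sigma,h,\varphi$ solve an analytic system of ODEs, so they are real analytic.
Let
\[
\mathcal{K}=\mathbb{R}(f,\varphi,b)
\]
be the field of meromorphic functions on $I$ generated by $f$, $\varphi$, and $b$.
By \eqref{ah} and \eqref{con}, it contains $a,h,p,\sigma$. It is therefore closed under $d/ds$.
As $f$ is not constant, it is transcendental over $\mathbb{R}$.

\section{Puiseux series}

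For a field $k$, let $\mathcal{P}_k$ be the field of formal series
\[
F=\sum_{j\geq j_0}c_jf^{-j/N}\qquad(c_j\in k,\ j_0\in\mathbb{Z},\ N\geq1).
\]
We use the Newton-Puiseux theorem: if $k$ is algebraically closed of characteristic zero, then $\mathcal{P}_k$ is algebraically closed (cf. \cite[Chapter IV]{Walker1950}).
Let $\deg F$ be the largest exponent occurring in $F$, with $\deg0=-\infty$, and write $o(1)$ for any series of negative degree.
The derivation $D=f\frac{d}{df}$ satisfies
\begin{equation}\label{logd}
\frac{DF}{F}=\deg F+o(1)\qquad(F\neq0).
\end{equation}

\begin{lemma}\label{lalg}
The field $\mathcal{K}$ is algebraic over $\mathbb{R}(f)$.
\end{lemma}

\begin{proof}
Solve \eqref{con} for $\sigma$, substitute into \eqref{en}, and multiply by $b^2$.
The result is a quartic equation for $b$ over $\mathbb{R}(f,\varphi)$ with leading coefficient $1+4a^2/(m^2f^2)\neq0$.
So it suffices to show that $\varphi$ is algebraic over $\mathbb{R}(f)$.

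Suppose otherwise, and let $k$ be an algebraic closure of $\mathbb{R}(\varphi)$.
The inclusion $\mathbb{R}(f,\varphi)\subset\mathcal{P}_k$ extends to an embedding of $\mathcal{K}$.
Then $\deg\varphi=0$, $\deg a=-2$, $\deg h\leq0$, and $\deg p=\deg b-3$.
Equations \eqref{con} and \eqref{en} give
\[
p(m\sigma+2p)=-mf^2(1+o(1)),\qquad \sigma^2+b^2=-f^2(1+o(1)).
\]
If $\deg p\geq1$, the first equation implies $\deg\sigma\leq\deg p<\deg b$. Then $\sigma^2+b^2$ has degree at least $8$, contrary to the second equation.

Thus $\deg p<1$ and $\deg\sigma=2-\deg p>1$.
It follows that $b^2=-\sigma^2(1+o(1))$, and so
\[
\deg b=\deg\sigma=\tfrac52,\qquad \deg p=-\tfrac12.
\]
The first two terms of \eqref{dcon} add up to $-m(3m-1)\sigma^2(1+o(1))$, which has degree $5$.
All the other terms have degree at most $2$. This is a contradiction.
\end{proof}

By Lemma \ref{lalg}, we can fix an embedding $\mathcal{K}\subset\mathcal{P}_{\mathbb{C}}$ over $\mathbb{R}(f)$.
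The derivations $p^{-1}d/ds$ and $D$ agree on $\mathbb{R}(f)$.
In characteristic zero, a derivation extends uniquely to an algebraic extension. Hence they agree on $\mathcal{K}$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Put
\[
z=\frac{\sigma}{p},\qquad w=\frac{f^2}{b^2}=\frac{a^2}{p^2},\qquad v=\frac{f^2}{p^2},\qquad \varepsilon=f^{-2}.
\]
By \eqref{fb}, \eqref{pp}, and \eqref{con},
\begin{gather}
\frac{D\varphi}{\varphi}=z,\qquad \frac{Db}{b}=-mz-w,\qquad \frac{Dp}{p}=-3-(2m-1)z-w,\label{logs}\\
mz+2+2w+(m+\mu\varepsilon)v=0.\label{ncon}
\end{gather}
Dividing the first equation in \eqref{gauss} by $p^2$, we also have
\begin{equation}\label{ngauss}
Dz+z\frac{Dp}{p}+z^2=v\Big(\frac{m-1}{w}-1-c\varepsilon\Big)+\frac{h}{p^2}.
\end{equation}
It follows from \eqref{logd}, \eqref{logs}, and \eqref{ncon} that
\[
z=z_0+o(1),\qquad w=w_0+o(1),\qquad v=v_0+o(1),
\]
where the constants satisfy
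\begin{gather*}
\deg\varphi=z_0,\qquad \deg b=-mz_0-w_0,\\
\deg p=-3-(2m-1)z_0-w_0,\qquad mv_0=-(mz_0+2+2w_0).
\end{gather*}
In particular, $\deg p\geq1$, with equality exactly when $v_0\neq0$.

\begin{lemma}\label{llead}
We have $h=0$, $m=4$, and $(z_0,w_0,v_0)=(-1,3,-1)$.
\end{lemma}

\begin{proof}
Assume first that $w_0=0$.
If $v_0=0$, then $z_0=-2/m$ and $\deg p=1-2/m<1$, which is impossible.
So $\deg p=1$ and $z_0=-4/(2m-1)$.
Eliminating $(m-1)b^2+h$ between \eqref{gauss} and \eqref{en} gives
\[
\sigma'+m(\sigma^2+f^2+c)=(m-1)\kappa\varphi^{-2}.
\]
Here $\deg\varphi^{-2}=8/(2m-1)<2$, and $\sigma'/p^2=Dz+z\,Dp/p=z_0+o(1)$.
Dividing by $p^2$ and taking constant terms, we find
\[
0=z_0+mz_0^2+mv_0=mz_0^2-(m-1)z_0-2=\frac{12m+2}{(2m-1)^2},
\]
a contradiction.

Thus $w_0\neq0$, which means $\deg b=1$. Hence
\[
w_0=-1-mz_0,\qquad v_0=z_0,\qquad \deg p=-2-(m-1)z_0.
\]
As $\deg p\geq1$, we have $v_0=z_0\neq0$. Therefore $\deg p=1$ and
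\[
z_0=v_0=-\frac{3}{m-1},\qquad w_0=\frac{2m+1}{m-1}.
\]
If $C_2\neq0$, then $h/p^2$ has degree $6m/(m-1)-2>0$, whereas the other terms of \eqref{ngauss} have degree at most $0$.
So $h=0$. The constant terms of \eqref{ngauss} now give $2+z_0=(m-1)/w_0$, that is,
\[
(m-4)(m^2-3m-1)=0.
\]
Since $m$ is an integer, $m=4$.
\end{proof}

\subsection{The case $m=4$}
By \eqref{logs}, \eqref{ngauss}, and Lemma \ref{llead},
\begin{equation}\label{sys}
\begin{aligned}
Dz&=3z+6z^2+zw+v(3w^{-1}-1-c\varepsilon),\\
Dw&=2w(1+4z+w),\\
Dv&=2v(4+7z+w).
\end{aligned}
\end{equation}
At $(z,w,v)=(-1,3,-1)$ and $\varepsilon=0$, the right-hand side vanishes. Its Jacobian matrix there is
\[
\mathcal{J}=\begin{pmatrix}-6&-\frac23&0\\24&6&0\\-14&-2&0\end{pmatrix},
\]
with eigenvalues $0$ and $\pm\sqrt{20}$.
For a rational number $j<0$, the coefficients of $f^j$ in $(z,w,v)$ are obtained from those of higher powers by solving a linear system with the invertible matrix $j\,{\rm Id}-\mathcal{J}$.
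Consequently, \eqref{sys} has exactly one solution in $\mathcal{P}_{\mathbb{C}}$ with these constant terms, and it is a power series in $c\varepsilon$.

Let $(z_i,w_i,v_i)$ be the coefficients of $(c\varepsilon)^i$. Since $D\varepsilon=-2\varepsilon$, they satisfy
\begin{align*}
-2z_1&=-6z_1-\tfrac23w_1+1, & -4z_2&=-6z_2-\tfrac23w_2-\tfrac12,\\
-2w_1&=24z_1+6w_1, & -4w_2&=24z_2+6w_2-\tfrac32,\\
-2v_1&=-14z_1-2w_1, & -4v_2&=-14z_2-2w_2+8,
\end{align*}
where the right column uses the solution of the left one. We obtain
\[
(z_1,w_1,v_1)=\big(\tfrac12,-\tfrac32,2\big),\qquad
(z_2,w_2,v_2)=\big(-\tfrac32,\tfrac{15}{4},-\tfrac{43}{8}\big).
\]
Substitution into \eqref{ncon} yields
\[
(7c-\mu)\varepsilon+(2\mu c-20c^2)\varepsilon^2+\cdots=0.
\]
Thus $\mu=7c$, and then $c=0$.
The power series are therefore constant, so $v=-1$ in $\mathcal{K}$.
This is impossible, because $v=f^2/p^2$ is positive on $I$.

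\subsection{Final argument}
We have proved that $U$ is empty, so $\nabla^\perp\xi=0$ on $\{f>0\}$.
The Codazzi equation for $\xi$ then gives $df=0$ on this set.
Every positive level set of $f$ is thus open and closed. Hence $f$ is constant and $\nabla^\perp\bH=0$.

Suppose that $f>0$. By \eqref{plb}, $f^2=c-\lambda/m$.
Realize $N^n(c)$ locally as $\mathbb{E}^n$ or as the standard quadric, and let $\bx$ be the position vector.
Then $\xi+f\bx$ is a constant vector $V$.
If $c=0$, then $M$ lies in the sphere with center $V/f$ and radius $1/f$.
If $c\neq0$, it lies in the hyperplane section $\langle\bx,V\rangle=f/c$.
In both cases the hypersurface is totally umbilical, has curvature $c+f^2$, and has unit normal $\xi$ along $M$.
Since $\bH=f\xi$, the submanifold $M$ is minimal in it. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{counter}}

This section is independent of Sections \ref{prelim}--\ref{proofmain} and has its own notation.

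Let $\bx:M^m\to\mathbb{S}^n\subset\mathbb{R}^{n+1}$ be an isometric immersion, and put
\[
\tau=m\bH=\Delta\bx+m\bx.
\]
The bitension field of $\bx$ is $\tr\bar\nabla^2\tau+m\tau$, where $\bar\nabla$ is the connection of the sphere (cf. \cite{Jiang1986}, \cite{CMO2002}).
As $\tau$ is orthogonal to $\bx$ and $d\bx$, we have $\bar\nabla_X\tau=d\tau(X)$ and $\langle d\bx,d\tau\rangle=-|\tau|^2$.
It follows that $\tr\bar\nabla^2\tau=\Delta\tau-|\tau|^2\bx$.
Therefore $\bx$ is biharmonic if and only if
\begin{equation}\label{sph}
(\Delta+m)\tau=|\tau|^2\bx.
\end{equation}

\subsection{A curve of Hermitian matrices}
For Hermitian $4\times4$ matrices, put $\langle T,T'\rangle=\tr(TT')$.
Let $\mathfrak{h}$ be the $15$-dimensional real space of the trace-free ones.
With the standard basis $\epsilon_1,\dots,\epsilon_4$ of $\mathbb{C}^4$, define column vectors
\begin{align*}
\phi(t)&=\cos t\,\epsilon_1+\sin t\,\epsilon_2,\\
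\psi(t)&=(\beta_1\cos t+i\beta_2\sin t)\,\epsilon_3,\\
\chi(t)&=(\beta_2\cos t+i\beta_1\sin t)\,\epsilon_4,
\end{align*}
and Hermitian matrices
\begin{gather*}
P=\phi\phi^*,\qquad C={\rm diag}(1,1,2,-5),\qquad
Z=\psi\phi^*+\phi\psi^*+\chi\dot\phi^*+\dot\phi\chi^*,\\
S=\frac{1}{33}(P+C+4Z).
\end{gather*}
A dot denotes $d/dt$. Note that $S(t)\in\mathfrak{h}$.

\begin{lemma}\label{lS}
For all $t$ and $t'$,
\begin{equation}\label{kernel}
\langle S(t),S(t')\rangle=\langle S(t),P(t')\rangle=\frac{1+\cos^2(t-t')}{33}.
\end{equation}
Moreover,
\begin{equation}\label{action}
\Big(S-\frac{2}{33}\Big)\phi=\frac{4}{33}\psi,\qquad
\Big(S-\frac{2}{33}\Big)\psi=\frac{4}{33}|\psi|^2\phi.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=t-t'$. We have
\[
\langle P(t),P(t')\rangle=\cos^2\theta,\qquad \langle P(t),C\rangle=1,\qquad \langle C,C\rangle=31.
\]
The matrix $Z(t)$ is off-diagonal with respect to $\mathbb{C}^2\oplus\mathbb{C}^2$, so it is orthogonal to $P(t')$ and $C$. Furthermore,
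\[
\langle Z(t),Z(t')\rangle=2\cos\theta\ {\rm Re}\{\psi(t)^*\psi(t')+\chi(t)^*\chi(t')\}=2\cos^2\theta.
\]
Hence
\[
33^2\langle S(t),S(t')\rangle=\cos^2\theta+2+31+32\cos^2\theta,\qquad
33\langle S(t),P(t')\rangle=\cos^2\theta+1.
\]
This proves \eqref{kernel}.
Equation \eqref{action} follows from $(P+C)\phi=2\phi$, $(P+C)\psi=2\psi$, $Z\phi=\psi$, and $Z\psi=|\psi|^2\phi$.
\end{proof}

The entries of $S$ are constants plus quadratic forms in $\cos t$ and $\sin t$. So we can write
\[
S(t)=\sum_{r=0}^2q_r(t)S_r,\qquad (q_0,q_1,q_2)=(1,\cos2t,\sin2t),
\]
where $S_r\in\mathfrak{h}$ has entries in $\mathbb{Q}(i)$.
The right-hand side of \eqref{kernel} equals $\sum_r\ell_rq_r(t)q_r(t')$, where $\ell_0=\frac1{22}$ and $\ell_1=\ell_2=\frac1{66}$. Therefore
\begin{equation}\label{Sr}
\langle S_r,S_{r'}\rangle=\ell_r\delta_{rr'},\qquad
\langle S_r,P\rangle=\ell_rq_r,\qquad
|S|^2=\sum_r\ell_rq_r^2=\frac{2}{33}.
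\end{equation}

\subsection{Averaging}
Let $\sigma_0$ be the $2\times2$ identity and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices.
The matrices $\frac12\sigma_i\otimes\sigma_j$ with $(i,j)\neq(0,0)$ form an orthonormal basis $E_1,\dots,E_{15}$ of $\mathfrak{h}$, and $\sum_aE_a^2=\frac{15}{4}{\rm Id}$.

For $U\in U(4)$, write $\Ad_UT=UTU^*$.
Let $\Gamma$ be the group of those maps $\Ad_U$ that preserve the set $\{\pm E_1,\dots,\pm E_{15}\}$.
This is the two-qubit Clifford group modulo scalars. It is finite, since it consists of signed permutations.
Choose one unitary matrix $U_j$ for each of its elements, $j=1,\dots,J$, and let $\Av$ denote the arithmetic mean over $j$.

\begin{lemma}\label{lav}
For every linear map $F:\mathfrak{h}\to\mathfrak{h}$,
\begin{equation}\label{schur}
\Av\,\big(\Ad_{U_j}^{-1}\circ F\circ\Ad_{U_j}\big)=\frac{\tr F}{15}\,{\rm Id}.
\end{equation}
For $W,W',T\in\mathfrak{h}$ and every Hermitian matrix $T'$,
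\begin{gather}
\Av\,\Ad_{U_j}T'=\frac{\tr T'}{4}\,{\rm Id},\label{av1}\\
\Av\,\langle W,\Ad_{U_j}T\rangle\langle W',\Ad_{U_j}T'\rangle=\frac1{15}\langle W,W'\rangle\langle T,T'\rangle.\label{av2}
\end{gather}
\end{lemma}

\begin{proof}
The conjugations by the matrices $\sigma_i\otimes\sigma_j$ belong to $\Gamma$. They act on the lines $\mathbb{R}E_a$ by fifteen distinct non-trivial characters.
This proves \eqref{av1}, and shows that a linear map commuting with $\Gamma$ is diagonal in the basis $\{E_a\}$.

The group $\Gamma$ also permutes these lines transitively.
Indeed, it contains the cyclic permutation of $\sigma_1,\sigma_2,\sigma_3$ in either factor, and the exchange of the factors. It also contains the conjugation by the controlled-NOT matrix, which sends $\sigma_1\otimes\sigma_0$ to $\sigma_1\otimes\sigma_1$.
Hence a linear map commuting with $\Gamma$ is scalar, and \eqref{schur} follows by taking traces.

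In \eqref{av2} we may replace $T'$ by its trace-free part. The formula is then \eqref{schur} for $F=\langle W,\cdot\,\rangle W'$.
\end{proof}

\subsection{The immersion}
Consider the $61$-dimensional manifold
\[
\widetilde M=\mathbb{R}\times SU(4)\times\mathfrak{h}^3,
\]
with points $(t,\gamma,Y)$, where $Y=(Y_0,Y_1,Y_2)$.
Define linear forms
\[
k_j(Y)=\sum_{r=0}^2\langle Y_r,\Ad_{U_j}S_r\rangle.
\]
To a curve $v:\mathbb{R}\to\mathbb{C}^4$ we associate the map $\widehat v:\widetilde M\to\mathbb{C}^{4J}$ given by
\[
\widehat v(t,\gamma,Y)=\frac{1}{\sqrt J}\Big(e^{ik_j(Y)}\,\gamma\,U_j\,v(t)\Big)_{j=1}^J.
\]
Clearly $|\widehat v|=|v|$. Our immersion is
\[
\bx=\widehat\phi:\widetilde M\longrightarrow\mathbb{S}^{8J-1}.
\]
Write $\gamma^{-1}d\gamma=i\Theta$, so that $\Theta$ is an $\mathfrak{h}$-valued left-invariant $1$-form.

\begin{lemma}\label{lmetric}
The map $\bx$ is an immersion, with induced metric
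\begin{equation}\label{metric}
g=dt^2+K|\Theta|^2+\sum_{r=0}^2\frac{\ell_r}{15}\,|dY_r+q_r(t)\Theta|^2,
\qquad K=\frac14-\frac{2}{495}=\frac{487}{1980}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\bx$ gives
\[
g=\Av\,\big|U_j\dot\phi\,dt+i(\Theta+dk_j)U_j\phi\big|^2.
\]
The mixed terms containing $dt$ vanish, because $\dot\phi^*\phi=0$ and $\Av\,U_j^*\Theta U_j=0$.
By Lemma \ref{lav} and \eqref{Sr},
\begin{align*}
g&=dt^2+\Av\big\{\langle\Theta^2,\Ad_{U_j}P\rangle+2\,dk_j\,\langle\Theta,\Ad_{U_j}P\rangle+dk_j^2\big\}\\
&=dt^2+\frac14|\Theta|^2+\sum_r\frac{\ell_r}{15}\big\{2q_r\langle dY_r,\Theta\rangle+|dY_r|^2\big\}.
\end{align*}
Completing the squares and using $\sum_r\ell_rq_r^2=\frac2{33}$, we obtain \eqref{metric}. This form is positive definite.
\end{proof}

\begin{proposition}\label{plap}
For every smooth curve $v$, the Laplacian of $g$ satisfies
\[
(\Delta+61)\widehat v=\widehat{Lv},\qquad
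Lv=\ddot v+v+\frac2K\Big(S-\frac{2}{33}\Big)v.
\]
\end{proposition}

\begin{proof}
Let $X_a$ be the left-invariant field on $SU(4)$ with $\Theta(X_a)=E_a$.
Let $\partial_{r,a}$ be differentiation with respect to $Y_r$ in the direction $E_a$.
By \eqref{metric}, the fields
\[
\partial_t,\qquad
K^{-1/2}\Big(X_a-\sum_rq_r(t)\partial_{r,a}\Big),\qquad
\Big(\frac{15}{\ell_r}\Big)^{1/2}\partial_{r,a}
\]
form an orthonormal frame.
The Riemannian measure is a constant multiple of the product of the Lebesgue and Haar measures, and each of these fields preserves it.
Hence $\Delta$ is the sum of their squares.

We apply this to the $j$-th component of $\widehat v$. The first field replaces $v$ by $\ddot v$.
The field $\partial_{r,a}$ acts as multiplication by $i\langle E_a,\Ad_{U_j}S_r\rangle$. So the fields of the third kind contribute the factor
\[
-\sum_r\frac{15}{\ell_r}|S_r|^2=-45.
\]
The fields of the second kind replace $U_jv$ by
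\[
-\frac1K\sum_a\big(E_a-\langle E_a,\Ad_{U_j}S\rangle\big)^2U_jv
=-\frac1K\,U_j\Big(\frac{15}{4}-2S+\frac{2}{33}\Big)v.
\]
Since $\frac{15}{4}=15K+\frac{2}{33}$, the last expression equals
\[
U_j\Big\{-15+\frac2K\Big(S-\frac{2}{33}\Big)\Big\}v.
\]
Adding the three contributions and $61v$ proves the proposition.
\end{proof}

Both $\phi$ and $\psi$ solve $\ddot v+v=0$. Hence \eqref{action} gives
\[
L\phi=\delta\psi,\qquad L\psi=\delta|\psi|^2\phi,\qquad
\delta=\frac{8}{33K}=\frac{480}{487}.
\]
By Proposition \ref{plap},
\[
\tau=(\Delta+61)\bx=\delta\widehat\psi,\qquad
(\Delta+61)\tau=\delta^2|\psi|^2\bx=|\tau|^2\bx.
\]
This is \eqref{sph}. Thus $\bx$ is biharmonic, and
\begin{equation}\label{value}
|\tau|=\delta\sqrt{\beta_1^2\cos^2t+\beta_2^2\sin^2t}.
\end{equation}
This function is not constant, because $\beta_1^2=\beta_2^2=\frac12$ has no rational solution.

\subsection{Final argument}
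It remains to pass to a closed embedded submanifold and to raise the dimension.
Regard $\widetilde M$ as a product of groups. Let $\Lambda$ be the central subgroup of all $(l\pi,\zeta\,{\rm Id},Y)$ such that
\[
l\in\mathbb{Z},\qquad \zeta^4=1,\qquad (-1)^l\zeta\,e^{ik_j(Y)}=1\quad\text{for all }j.
\]
The map $\bx$ is invariant under $\Lambda$.
The subgroup is discrete, since $\Av\,k_j(Y)^2=\frac1{15}\sum_r\ell_r|Y_r|^2$ is positive definite.
The forms $k_j$ have rational coefficients with respect to the basis $\{E_a\}$, so $\Lambda$ contains a lattice of $\mathbb{R}\times\mathfrak{h}^3$.
Therefore $M_0=\widetilde M/\Lambda$ is a closed connected manifold.
The map $\bx$ descends to $M_0$, and $t$ descends to a surjective submersion onto $\mathbb{R}/\pi\mathbb{Z}$.

We claim that $\bx$ is injective on $M_0$.
Suppose that $\bx(t,\gamma,Y)=\bx(t',\gamma',Y')$, and put $\rho=\gamma'^{-1}\gamma$ and $P_0=P-\frac14{\rm Id}$.
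Then, for every $j$,
\[
\Ad_{U_j}^{-1}\Ad_\rho\Ad_{U_j}P_0(t)=P_0(t').
\]
Average over $j$ by \eqref{schur}, and take the inner product with $P_0(t')$.
The trace of $\Ad_\rho$ on $\mathfrak{h}$ is $|\tr\rho|^2-1$, so we obtain
\[
\frac{|\tr\rho|^2-1}{15}\Big(\cos^2(t-t')-\frac14\Big)=\frac34.
\]
The first factor lies in $[-\frac1{15},1]$ and the second in $[-\frac14,\frac34]$.
Hence $|\tr\rho|=4$ and $t-t'\in\pi\mathbb{Z}$. In particular, $\rho$ is scalar.
Comparing the components of $\bx$ now shows that $(t-t',\rho,Y-Y')\in\Lambda$.
So $\bx$ embeds $M_0$, and the theorem holds for $m=61$.

Finally, let $m=61+d$ with $d\geq1$, and let $y$ be the position vector of the unit sphere $\mathbb{S}^d$.
The real tensor product $\bx\otimes y$ is an isometric immersion of the Riemannian product $M_0\times\mathbb{S}^d$ into a unit sphere.
Since $\Delta y=-d\,y$, we have
\[
(\Delta+m)(\bx\otimes y)=\tau\otimes y,\qquad
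(\Delta+m)(\tau\otimes y)=|\tau|^2\,\bx\otimes y.
\]
Thus $\bx\otimes y$ is biharmonic, and $m|\bH|$ is again given by \eqref{value}.
Two distinct points have the same image exactly when they are related by $(\bx,y)\mapsto(-\bx,-y)$.
This is the free involution that sends $t$ to $t+\pi$ and $y$ to $-y$.
The quotient is a closed connected embedded submanifold, on which $t$ is still defined modulo $\pi$.
This proves Theorem \ref{counter}. \qed

\end{document}
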